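\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcounter{counter}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{corollary}[counter]{Corollary}
\newtheorem{proposition}[counter]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[counter]{Definition}
\newtheorem{example}[counter]{Example}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\QZ}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
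\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\id}{\operatorname{id}}

\title[Fibre functors from quantum symmetries]{Fibre functors from quantum symmetries of classifiable C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a unitary fusion category of prime power dimension acts on the Jiang--Su algebra $\Z$ if and only if it has a fibre functor, and we determine all the UHF algebras on which it acts. The same criterion for $\Z$ holds for every Tambara--Yamagami category. The obstruction is strictly stronger than the determinant of the associator. We find the fibre functor in the $p$-adic $K$-theory of crossed products, using Weiss' rigidity theorem for permutation lattices.
\end{abstract}
\maketitle

\section*{Introduction}
\renewcommand*{\thecounter}{\Alph{counter}}

Every unitary fusion category has an essentially unique outer action on the hyperfinite II$_1$ factor (\cite{Po94}). For \emph{classifiable} C$^*$-algebras, by which we mean the unital, simple, separable, nuclear, $\Z$-stable ones satisfying the UCT, even existence is a delicate question. Evington and Gir\'on Pacheco (\cite{EG23}) showed that the pointed category $\Hilb(G,\omega)$ can act on the Jiang--Su algebra $\Z$ only if $[\omega]=0$ in $H^3(G,\T)$. For finite $G$ they also showed that it can act on the UHF algebra $\M_\n$ only if $p^\infty$ divides $\n$ for each prime $p$ dividing the order of $[\omega]$. Their obstruction is a determinant, and it was later refined by Izumi (\cite{Iz23}).

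For a general unitary fusion category $\cC$, an action on $\Z$ or on a UHF algebra forces $\cC$ to be integral (\cite{CHJP22}). Conversely, every integral category acts on some UHF algebra (\cite{CHJ24,EJ25}). Kitamura has recently shown that a category with a \emph{fibre functor}, that is, a C$^*$-tensor functor to finite-dimensional Hilbert spaces, acts outerly on every classifiable C$^*$-algebra (\cite[Theorem 1.1]{Ki26}). This leaves the integral categories without a fibre functor, which are called \emph{anomalous}. Outside the pointed case an anomaly is not simply a cohomology class, and determinants can fail to see it.

In this paper, we settle the existence question for all categories of prime power dimension.

\begin{theorem}\label{thm:A}
Let $\cC$ be a unitary fusion category whose dimension is a power of a prime. The following are equivalent:
\begin{enumerate}[(i)]
\item there is a C$^*$-tensor functor $\cC\to\Bim(\Z)$;
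\item there is a fully faithful C$^*$-tensor functor $\cC\to\Bim(\Z)$;
\item $\cC$ has a fibre functor.
\end{enumerate}
\end{theorem}

The new implication is (i)$\Rightarrow$(iii). In fact, each action on $\Z$ singles out one fibre functor. The proof uses only $K$-theory, so it applies much more widely. We say that $\cC$ acts \emph{by dimensions} on $K_0(A)$ if each object $X$ induces multiplication by its dimension $d(X)$. For pointed categories this means that the action on $K_0(A)$ is trivial.

\begin{theorem}\label{thm:B}
Let $\cC$ be an integral unitary fusion category of dimension $p^n$, with $p$ prime. Let $A$ be a separable unital C$^*$-algebra with $K_1(A)=0$ and $K_0(A)$ torsion-free. If $\cC$ has an action on $A$ which is by dimensions on $K_0(A)$, then $\cC$ has a fibre functor or $K_0(A)$ is $p$-divisible. The converse holds when $A$ is classifiable.
\end{theorem}

The hypothesis on $K_1$ cannot be dropped, as the anomalous actions on irrational rotation algebras in \cite{EG23} show. Theorem \ref{thm:B} has the following consequence. It covers all braided nilpotent categories, by \cite[Theorem 1.1]{DGNO}.

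\begin{corollary}\label{cor:C}
Let $\cC=\boxtimes_p\,\cC_p$ be a finite Deligne product of unitary fusion categories, where $\dim\cC_p$ is a power of the prime $p$.
\begin{enumerate}[(i)]
\item $\cC$ acts on the UHF algebra $\M_\n$ if and only if $\cC$ is integral and $p^\infty\mid\n$ for every $p$ such that $\cC_p$ has no fibre functor.
\item $\cC$ acts on $\Z$ if and only if it has a fibre functor.
\item If $\dim\cC$ is odd, then $\cC$ acts on the Cuntz algebra $\mathcal O_\infty$ if and only if it has a fibre functor.
\end{enumerate}
\end{corollary}

The obstruction is already new in dimension $8$. One of the four Tambara--Yamagami categories of that dimension has no fibre functor, although its associators have the same determinants as those of a category which has one (Example \ref{ex:TY}). By Corollary \ref{cor:C} it acts neither on $\Z$ nor on $\M_{3^\infty}$.

By combining information from different primes, we also treat a well-studied family of categories with no restriction on the dimension.

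\begin{theorem}\label{thm:D}
Let $\cC$ be a unitary fusion category graded by a finite group, whose trivial component is $\Hilb(T,\omega_0)$ for an abelian group $T$. Then $\cC$ acts on $\Z$ if and only if it has a fibre functor. In particular, this holds for all Tambara--Yamagami categories.
\end{theorem}

We do not decide the question for arbitrary fusion categories, and we make no claim that the same criterion holds outside these classes.

\medskip

The strategy is to study all the crossed products of $A$ by Q-systems in $\cC$ at once. Their $p$-adic $K$-groups form a kind of Mackey functor. We prove that this functor is representable, and the representing objects are the fibre functors we want. By a theorem of Drinfeld, Gelaki, Nikshych and Ostrik (\cite{DGNO}), $\cC$ is Morita equivalent to $\Hilb(P,\omega)$ for a $p$-group $P$. The central step is then Theorem \ref{thm:perm}, a rigidity theorem for anomalous actions of $p$-groups. It says that if the $p$-adic $K$-theory of the algebra is a permutation lattice in even degree, then the $p$-adic $K$-theory of all the crossed products is that of a direct sum of finite-dimensional models.

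The algebraic input is Weiss' theorem on permutation lattices (\cite{We88}), in the infinite rank form due to MacQuarrie, Symonds and Zalesskii (\cite{MSZ20}). The idea of treating the $p$-adic $K$-theory of finite group actions as a branch of modular representation theory appears in work of Treumann (\cite{Tr15}). The exact sequences in Section \ref{sec:cyclic} are closely related to those in K\"ohler's thesis (\cite{Ko10}). Passing between Morita equivalent pointed categories goes back to Naidu (\cite{Na07}).

\subsection*{Structure of the paper}
Section \ref{sec:prelim} reviews Q-systems and sets up $p$-adic $K$-theory. Section \ref{sec:lattices} derives from Weiss' theorem the criterion for permutation lattices that we need. Section \ref{sec:cyclic} treats crossed products by cyclic groups. In Section \ref{sec:obstr}, we prove representability. In Section \ref{sec:exist}, we deduce Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C}. In Section \ref{sec:ext}, we prove Theorem \ref{thm:D}.

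\numberwithin{counter}{section}
\renewcommand*{\thecounter}{\thesection.\arabic{counter}}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $p$ is a prime and $\Zp$ is the ring of $p$-adic integers. If a group $G$ acts on a module $X$, we write $X^G$ for the invariants and $X_G=X/I_GX$ for the coinvariants, where $I_G$ is the augmentation ideal. The dual of a finite abelian group $Z$ is $\hat Z$. A unitary fusion category $\cC$ has dimension $\dim\cC=\sum_Xd(X)^2$, the sum being over simple objects. It is \emph{integral} if every $d(X)$ is an integer. We refer to \cite{EGNO} for background.

\subsection{Q-systems}\label{sec:Q}
Let $\cQ=\cQ(\cC)$ be the 2-category of Q-systems in $\cC$; see \cite{CHJP22}. A 1-morphism $u:M\to M'$ is an $M$--$M'$ bimodule, and these form a semisimple C$^*$-category $\cQ(M,M')$. We write $vu$ for composition, $\bar u$ for the dual of $u$, and $\End(M)=\cQ(M,M)$. The trivial Q-system $1$ has $\End(1)=\cC$, up to reversing the tensor product, which will never matter.

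Every object is a direct sum of \emph{indecomposable} ones, meaning those for which $\End(M)$ is a fusion category. In that case $\dim\End(M)=\dim\cC$. The dimension $d$ is additive and multiplicative on 1-morphisms between indecomposable objects. If $\cQ(N,1)$ has only one simple object, then it is a module category of rank one and so defines a fibre functor on $\cC$. In this case we also call $N$ a fibre functor.

If $\cE\subseteq\End(M)$ is a fusion subcategory, there is a 2-functor $\cQ(\cE)\to\cQ$ which sends $1$ to $M$ and is fully faithful on morphism categories. We call composition with it \emph{restriction to $\cE$}. When $\cE=\End(M)$ it is an equivalence, and we speak of \emph{moving the base point to $M$}.

An indecomposable object $M$ is \emph{pointed} if every simple object of $\End(M)$ is invertible. Then $\End(M)\simeq\Hilb(P_M,\omega_M)$ for a finite group $P_M$. For $\cC=\Hilb(P,\omega)$, Ostrik gave the following description of $\cQ$ (\cite{Os03}).
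\begin{enumerate}[(Q1)]
\item Up to equivalence, the indecomposable objects are the twisted group algebras $Q(L,\mu)$, where $L\le P$ and $\mu$ is a 2-cochain trivialising $\omega|_L$.
\item A simple 1-morphism $Q(L,\mu)\to Q(L',\mu')$ is given by a double coset $LgL'$ and an irreducible projective representation $\pi$ of $L\cap gL'g^{-1}$, for a 2-cocycle determined by the data. The square of its dimension is $(\dim\pi)^2|L||L'|/|L\cap gL'g^{-1}|^2$.
\end{enumerate}
In particular, the simple objects of $\cQ(Q(L,\mu),1)$ form the transitive $P$-set $P/L$. If $L$ is normal and cyclic, then $Q(L,\mu)$ is pointed, because irreducible projective representations of cyclic groups are one-dimensional. Finally, suppose $L_0\trianglelefteq L$. The summands of $Q(L,\mu)$ supported on the cosets of $L_0$ are invertible objects of $\End(Q(L_0,\mu))$. They form a copy of $L/L_0$, and $Q(L,\mu)$ is its group algebra.

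The next result is \cite[Theorem 1.5 and Remark 1.6]{DGNO}. The equivalence can be taken to be unitary by \cite{Re23}.

\begin{theorem}\label{thm:DGNO}
An integral unitary fusion category of dimension $p^n$ is unitarily equivalent to $\End(Q(H,\psi))$ for a Q-system $Q(H,\psi)$ in some $\Hilb(P,\omega)$ with $|P|=p^n$.
\end{theorem}

\subsection{Actions and crossed products}\label{sec:cp}
An \emph{action} of $\cC$ on a separable unital C$^*$-algebra $A$ is a C$^*$-tensor functor $\cC\to\Bim(A)$, as in \cite{EG23}. By the main theorem of \cite{CHJP22}, it extends to a unitary 2-functor from $\cQ$ to unital C$^*$-algebras and correspondences. We write $A_M$ for the algebra assigned to $M$, so $A_1=A$. As a bimodule, $A_M$ is the image of $M$, and its product comes from the product of $M$. The correspondence assigned to $u:M\to M'$ is dualisable, hence finitely generated and projective over $A_{M'}$. It therefore induces a map $u_*$ on $K$-theory, with any coefficients.

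Let $Z$ be a finite abelian group and let $\Hilb(Z)\to\End(M)$ be a C$^*$-tensor functor, not necessarily full. We write $M'=M\rtimes Z$ for the image of the group algebra. There are canonical mutually dual 1-morphisms $i:M\to M'$ and $r:M'\to M$, and each $\chi\in\hat Z$ defines an invertible object of $\End(M')$. They satisfy
\begin{equation}\label{eq:ri}
ri\cong\bigoplus_{z\in Z}z,\qquad ir\cong\bigoplus_{\chi\in\hat Z}\chi,\qquad zr\cong r\cong r\chi .
\end{equation}
The situation is symmetric: $M\simeq M'\rtimes\hat Z$, with $r$ and $i$ exchanged.

The algebra $A_{M'}$ is strongly $Z$-graded, with $A_M$ in degree zero. So $A_M$ is Morita equivalent to $B=A_{M'}\rtimes\hat Z$, on which $Z$ acts by automorphisms. Takai duality identifies $K_*(A_{M'})$ with $K^Z_*(B)$. Under this identification $r_*$ is the forgetful map and $\hat Z$ acts through the representation ring of $Z$.

\subsection{\texorpdfstring{$p$}{p}-adic \texorpdfstring{$K$}{K}-theory}\label{sec:padic}
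A \emph{lattice} is a torsion-free, $p$-adically complete $\Zp$-module, possibly of infinite rank. It is the completion of a free module, so surjections between lattices have linear sections. A map of lattices is surjective, or bijective, as soon as it is so modulo $p$.

Fix a separable nuclear C$^*$-algebra $D_p$ in the UCT class with $K_0(D_p)=\QZ$ and $K_1(D_p)=0$. For a C$^*$-algebra $B$, set
\[
\check K_j(B)=K_j(B\otimes D_p),\qquad \hat K(B)=\Hom(\QZ,\check K_0(B)).
\]
The groups $\check K_j(B)$ are $p$-primary torsion groups, and $\hat K(B)$ is a lattice. We call $B$ \emph{$p$-even} if $\check K_1(B)=0$ and $\check K_0(B)$ is divisible. In that case $\check K_0(B)=\hat K(B)\otimes\QZ$. If $K_1(B)=0$ and $K_0(B)$ is torsion-free, the K\"unneth theorem shows that $B$ is $p$-even and
\begin{equation}\label{eq:completion}
\hat K(B)=\varprojlim_k K_0(B)/p^kK_0(B).
\end{equation}

Given an action of $\cC$ on $A$, we set $F(M)=\hat K(A_M)$ and call $M$ \emph{even} if $A_M$ is $p$-even. Thus $F$ is an additive functor from $\cQ$ to lattices. We compare it with the functors
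\[
R_N(M)=K_0(\cQ(N,M))\otimes\Zp .
\]
Each $x\in F(N)$ defines a natural transformation $\hat x:R_N\to F$ by $\hat x[u]=u_*x$. A functor is \emph{representable} if it is isomorphic to a finite sum $R=\bigoplus_NR_N\otimes V_N$, where the $N$ are indecomposable and the $V_N$ are lattices. Natural transformations $R\to F$ correspond to families of linear maps $V_N\to F(N)$.

\begin{definition}
An action is \emph{$p$-representable} if every object of $\cQ$ is even and $F$ is representable.
\end{definition}

\section{Lattices over \texorpdfstring{$p$}{p}-groups}\label{sec:lattices}

Let $P$ be a finite $p$-group. A \emph{$P$-lattice} is a lattice with an action of $P$. It is a \emph{permutation lattice} if it is isomorphic to $\bigoplus_L\Zp[P/L]\otimes V_L$, where $L$ runs over the conjugacy classes of subgroups and the $V_L$ are lattices with trivial action. Equivalently, it is a completed direct sum of \emph{transitive} lattices $\Zp[P/L]$. It is \emph{free} if only $L=1$ occurs.

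A permutation lattice $X$ satisfies $H^1(L,X)=0$ for every $L\le P$. Hence every extension of one permutation lattice by another splits.

We will use the following form of the Krull--Schmidt theorem. Let $E=\bigoplus_L\Zp[P/L]$, and let $J$ be the Jacobson radical of $\Lambda=\End_P(E)$. The summands of $E$ are pairwise non-isomorphic, and their endomorphism rings are local with residue field $\mathbb F_p$. So $\Lambda/J=\prod_L\mathbb F_p$. For a $P$-lattice $X$, define the graded $\mathbb F_p$-vector space
\[
\tp(X)=\Hom_P(E,X)/\Hom_P(E,X)J=\bigoplus_L\tp_L(X).
\]
Here $\tp_L(X)$ is naturally a quotient of $X^L$. For the permutation lattice displayed above, $\tp_L(X)=V_L/pV_L$. By lifting a basis, every graded subspace of $\tp(X)$ is the isomorphic image of $\tp(Y)$ under some map $Y\to X$ from a permutation lattice.

\begin{lemma}\label{lem:top}
Let $f:Y\to X$ be a map of permutation lattices. If $\tp(f)$ is bijective, so is $f$. If $\tp(f)$ is injective, then $f$ is split injective. Direct summands of permutation lattices are permutation lattices.
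\end{lemma}
\begin{proof}
Suppose $\tp(f)$ is bijective. A power of $J$ lies in $p\Lambda$, so $\Hom_P(E,f)$ is surjective modulo $p$, and hence surjective. Thus $f$ maps $Y^L$ onto $X^L$ for every $L$, and so $f$ has an equivariant section $s$. Since $\tp(s)$ is bijective, the same argument shows that $s$ is surjective. Hence $f$ is bijective.

For the second statement, add to $f$ a map realising a complement of the image of $\tp(f)$. For the third, let $X=X_1\oplus X_2$ and choose maps $Y_j\to X_j$ from permutation lattices which are bijective on tops. Their sum is bijective, so each of them is.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{We88}, \cite[Theorem 1.2]{MSZ20}}]\label{thm:Weiss}
Let $Z\trianglelefteq P$ and let $X$ be a $P$-lattice. If $X$ is free over $Z$ and $X^Z$ is a permutation lattice, then $X$ is a permutation lattice.
\end{theorem}

In \cite{MSZ20} this is stated for pseudocompact lattices. Our form follows from the duality $\Hom(-,\Zp)$. It turns completed sums into products, so it matches the free lattices, and the permutation lattices, on the two sides (see \cite[Section 2.3]{MSZ20}). It also takes $X_Z\cong X^Z$ to the $Z$-invariants of the dual.

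\begin{proposition}\label{prop:extend}
Let $G\trianglelefteq P$, and let $X$ be a $P$-lattice which is a permutation lattice over $G$. If $P$ acts trivially on $X_G$, then $X$ is a permutation lattice over $P$.
\end{proposition}
\begin{proof}
We induct on $|G|$, the case $G=1$ being clear. Choose $Z\le G$ of order $p$ and central in $P$. Both $X^Z$ and $X_Z$ are permutation lattices over $G/Z$. We have $(X_Z)_G=X_G$, and $(X^Z)_G\to X_G$ is injective, as one checks on each orbit. So $P$ acts trivially on the $G$-coinvariants of both. By induction, $X^Z$ and $X_Z$ are permutation lattices over $P$. Moreover, each transitive summand of either remains transitive over $G$, since $P$ acts trivially on its $G$-coinvariants.

Let $f:X^Z\to X_Z$ be the natural map. Choose a permutation lattice $U$ and a map $U\to X^Z$ such that $\tp(U)$ is carried isomorphically onto the image of $\tp(f)$. By Lemma \ref{lem:top}, $U\to X_Z$ is split injective. This map factors through $X$, so $X=U\oplus X'$, with $Z$ acting trivially on $U$. Then $f=\id_U\oplus f'$, where $f':X'^Z\to X'_Z$ is a map of permutation lattices with $\tp(f')=0$.

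Decompose the domain and codomain of $f'$ into transitive lattices. The vanishing of $\tp(f')$ says exactly that no matrix entry of $f'$ is bijective. The summands are also transitive over $G$, so the top of $f'$ computed over $G$ vanishes as well. Now $X'$ is a permutation lattice over $G$, and $f'$ would be the identity on any transitive summand on which $Z$ acts trivially. Hence there is no such summand, and $X'$ is free over $Z$. By Theorem \ref{thm:Weiss}, $X'$ is a permutation lattice over $P$.
\end{proof}

\section{Cyclic crossed products}\label{sec:cyclic}

In this section, we fix an action of a unitary fusion category and use the notation of Sections \ref{sec:cp} and \ref{sec:padic}.

\begin{lemma}\label{lem:cyclic}
Let $M'=M\rtimes Z$, where $Z$ is a cyclic $p$-group. Suppose that $M$ is even and $H^1(Z,F(M))=0$. Then $M'$ is even, $H^1(\hat Z,F(M'))=0$, and there are isomorphisms
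\begin{equation}\label{eq:cyclic}
r_*:F(M')_{\hat Z}\to F(M)^Z,\qquad i_*:F(M)_Z\to F(M')^{\hat Z}.
\end{equation}
\end{lemma}
\begin{proof}
For any $Z$-lattice $X$ there is an exact sequence
\begin{equation}\label{eq:div}
0\to X^Z\otimes\QZ\to(X\otimes\QZ)^Z\to H^1(Z,X)\to0 .
\end{equation}
So the middle term is divisible if and only if $H^1(Z,X)=0$.

Let $B$ be as in Section \ref{sec:cp}. Put $W=\check K_0(B)$ and $U_j=\check K_j(A_{M'})=\check K^Z_j(B)$. Let $Z$ act on $\mathbb C$ by a generator $t$ of $\hat Z$, and let $S$ be the unit circle. The complement of an orbit in $S$ is $Z\times(0,1)$, and $\check K_1(B)=0$. The associated six-term sequence gives
\[
\check K_0^Z(B\otimes C(S))\cong W^Z,\qquad \check K_1^Z(B\otimes C(S))\cong W_Z,
\]
where the first isomorphism is restriction to the orbit. Now use the six-term sequence of $S$ inside the unit disc, together with equivariant Bott periodicity (\cite[Section 20.3]{Bl98}). The Euler class is $1-t$ up to a unit, so we obtain an exact sequence
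\[
U_0\xrightarrow{1-t}U_0\xrightarrow{r_*}W^Z\to U_1\xrightarrow{1-t}U_1\to W_Z\to U_0\xrightarrow{1-t}U_0 .
\]

By \eqref{eq:div}, $W^Z$ is divisible, and hence so is its quotient $U_1^{\hat Z}$. The operator $i_*r_*=\sum_\chi\chi$ vanishes on $U_1$, because it factors through $\check K_1(B)$. So $U_1^{\hat Z}$ is also killed by $|Z|$, and is therefore zero. A $p$-group acting on a non-zero $p$-primary torsion group has non-zero invariants. Thus $U_1=0$, and
\[
(U_0)_{\hat Z}\cong W^Z,\qquad U_0^{\hat Z}\cong W_Z .
\]

Both of these groups are divisible. The first isomorphism shows that $1-t$ is surjective on $U_0/pU_0$. It is also nilpotent there, so $U_0$ is divisible and $M'$ is even. The second isomorphism and \eqref{eq:div} give $H^1(\hat Z,F(M'))=0$. Hence $F(M')_{\hat Z}$ is the quotient of $F(M')$ by the kernel of the norm, and so is a lattice. The first map in \eqref{eq:cyclic} is thus a map of lattices which becomes bijective after tensoring with $\QZ$. It is therefore bijective. For the second map, apply what we have proved to $M\simeq M'\rtimes\hat Z$.
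\end{proof}

When $|Z|=p$, a representable functor $R$ always satisfies \eqref{eq:cyclic}, and $R(M)$ and $R(M')$ are permutation lattices over $Z$ and $\hat Z$. Indeed, $\cQ(N,M')$ is the $Z$-equivariantisation of $\cQ(N,M)$. A free orbit of simple objects of $\cQ(N,M)$ gives one simple object fixed by $\hat Z$, and a fixed simple object gives a free $\hat Z$-orbit.

\begin{lemma}\label{lem:coker}
Let $M'=M\rtimes Z$ with $|Z|=p$ and $M$ even. Let $R$ be representable and let $f:R\to F$ be injective at $M$. Suppose that $F(M)=f(R(M))\oplus\bar X$, where $Z$ acts trivially on $\bar X$. Then $M'$ is even and $f$ is injective at $M'$. Its cokernel $\bar Y$ at $M'$ is a free $\hat Z$-lattice, and $r_*$ induces an isomorphism $\bar Y_{\hat Z}\to\bar X$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:cyclic} applies, since $F(M)$ is a permutation lattice over $Z$. Choose a linear map $\sigma:\bar X\to F(M')$ with $r_*\sigma=\id$. Together with $f$, it defines a $\hat Z$-map
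\[
\varphi:Y=R(M')\oplus(\Zp[\hat Z]\otimes\bar X)\to F(M').
\]
It suffices to show that $\varphi$ is bijective.

By \eqref{eq:cyclic}, the map induced on coinvariants is $R(M)^Z\oplus\bar X\to F(M)^Z$, which is bijective. So $\varphi$ is surjective, since $I_{\hat Z}$ is nilpotent modulo $p$. We have $\sum_\chi\chi\sigma(x)=i_*x$ for $x\in\bar X$. So the map induced on invariants is $R(M)_Z\oplus\bar X\to F(M)_Z$, which is also bijective.

Let $W=\Ker\varphi$. Since $H^1(\hat Z,Y)=0$, the long exact sequence gives $W^{\hat Z}=0$ and $H^1(\hat Z,W)=0$. The norm therefore vanishes on $W$, and $W=I_{\hat Z}W$. Hence $W=pW$, and so $W=0$.
\end{proof}

\begin{corollary}\label{cor:detect}
Suppose that $\dim\cC$ is a power of $p$, and let $M$ be pointed and even. If $R$ is representable and $f:R\to F$ is bijective at $M$, then the action is $p$-representable.
\end{corollary}
\begin{proof}
Move the base point to $M$. By (Q1), it suffices to consider the objects $Q(L,\mu)$. Choose a subnormal series of $L$ with factors of order $p$, and apply Lemma \ref{lem:coker} with $\bar X=0$ at each step.
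\end{proof}

The last lemma of this section is a $p$-adic version of the obstruction of \cite{EG23}.

\begin{lemma}\label{lem:anomaly}
Let $M$ be pointed and even, and let $Z\le P_M$ have order $p$. Suppose that $F(M)$ is a permutation lattice over $Z$ which is not free. Then $[\omega_M|_Z]=0$.
\end{lemma}
\begin{proof}
Suppose $[\omega_M|_Z]\ne0$. Let $\tilde Z\to Z$ be a surjection from a cyclic group of order $p^2$. The group $H^3(Z,\T)=H^4(Z,\z)$ is generated by the square of a class in $H^2(Z,\z)$, and the inflation of that class is divisible by $p$. So $\omega_M|_Z$ inflates to a coboundary on $\tilde Z$. We obtain a C$^*$-tensor functor $\Hilb(\tilde Z)\to\Hilb(Z,\omega_M)$, and hence an object $M'=M\rtimes\tilde Z$. By Lemma \ref{lem:cyclic}, $r_*$ maps $F(M')$ onto $F(M)^Z$.

Now $M'$ is a Q-system in $\Hilb(Z,\omega_M)$. By (Q1), it is equivalent to a direct sum of copies of $M$. So $r$ is a tuple of objects of $\Hilb(Z,\omega_M)$. As $zr\cong r$ for all $z$, each of them is a multiple of $\bigoplus_{z\in Z}z$. Thus $F(M)^Z$ is the image of the norm. For a permutation lattice over $Z$, this means that it is free, a contradiction.
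\end{proof}

\section{\texorpdfstring{$\rm C^*$}{C*}-Obstructions}\label{sec:obstr}

We begin with the rigidity theorem for anomalous actions of $p$-groups.

\begin{theorem}\label{thm:perm}
Let $P$ be a finite $p$-group, and let $\Hilb(P,\omega)$ act on a $p$-even C$^*$-algebra $A$. If $\hat K(A)$ is a permutation lattice over $P$, then the action is $p$-representable.
\end{theorem}
\begin{proof}
We induct on $|P|$. If $P=1$, then $F=R_1\otimes F(1)$. Suppose $P\ne1$.

Call an object $M$ \emph{good} if it is pointed and even and $F(M)$ is a permutation lattice over $P_M$. Note that $|P_M|=|P|$. For good $M$ and indecomposable $N$, the lattice $R_N(M)$ is transitive, so its top is one-dimensional. Let $S(M)\subseteq\tp(F(M))$ be the span of the images of these tops under all the maps $\hat x$, with $x\in F(N)$ and $N$ indecomposable. Choosing a basis of $S(M)$ among these images gives a representable $R$ and a map $f:R\to F$ which carries $\tp(R(M))$ isomorphically onto $S(M)$. By Lemma \ref{lem:top} and Corollary \ref{cor:detect}, it suffices to find one good $M$ with $S(M)=\tp(F(M))$.

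We first claim that, for every good $M$,
\begin{equation}\label{eq:proper}
\tp_L(F(M))\subseteq S(M)\quad\text{for all proper subgroups }L<P_M .
\end{equation}
Indeed, the restriction of the action to $\Hilb(L,\omega_M)\subseteq\End(M)$ is $p$-representable, by induction. So each element of $F(M)^L$ is a finite sum of elements $\hat x(y)$, where $x\in F(N)$ and $y\in R_N(M)^L$ for an indecomposable Q-system $N$ in $\Hilb(L,\omega_M)$. Since $\tp_L$ is a natural quotient of the $L$-invariants, \eqref{eq:proper} follows.

Now take $M=1$, which is good, and let $f:R\to F$ be as above. By Lemma \ref{lem:top}, $F(1)=R(1)\oplus\bar X$ for a permutation lattice $\bar X$. By \eqref{eq:proper}, $\tp(\bar X)$ is concentrated in degree $P$, so $P$ acts trivially on $\bar X$. If $\bar X=0$, we are done.

Otherwise, choose a central subgroup $Z\le P$ of order $p$. Then $F(1)$ is not free over $Z$, so $\omega|_Z$ has a trivialisation $\psi$ by Lemma \ref{lem:anomaly}. The object $M'=Q(Z,\psi)=1\rtimes Z$ is pointed; write $P'=P_{M'}$. By Lemma \ref{lem:coker}, $M'$ is even and there is an exact sequence of $P'$-lattices
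\begin{equation}\label{eq:ses}
0\to R(M')\to F(M')\to\bar Y\to0,
\end{equation}
in which $\bar Y$ is free over $\hat Z$ and $r_*$ identifies $\bar Y_{\hat Z}$ with $\bar X$.

The 1-morphism $r$ is simple. By \eqref{eq:ri} and Frobenius reciprocity, $\hat Z$ is its stabiliser in $P'$. For $g'\in P'$, the 1-morphism $rg'$ is also simple, so $rg'\cong gr$ for some $g\in P$. This has two consequences. Firstly, $rg'$ has the same stabiliser in $P'$ as $r$, so $\hat Z$ is normal in $P'$. Secondly, $g'$ acts on $\bar Y_{\hat Z}$ as $g$ acts on $\bar X$, that is, trivially.

The norm identifies $\bar Y_{\hat Z}$ with $\bar Y^{\hat Z}$. So $\bar Y$ is a permutation lattice over $P'$, by Theorem \ref{thm:Weiss}. Hence \eqref{eq:ses} splits and $M'$ is good. The summand $\tp(R(M'))$ lies in $S(M')$ by definition. Since $\bar Y$ is free over $\hat Z$, we have $\tp_{P'}(\bar Y)=0$. So $\tp(\bar Y)$ lies in $S(M')$ by \eqref{eq:proper}. Thus $S(M')=\tp(F(M'))$, as required.
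\end{proof}

To use Theorem \ref{thm:perm} for a category which is not pointed, we must find a permutation lattice at a pointed object. The following observation supplies the hypothesis of Proposition \ref{prop:extend}.

\begin{lemma}\label{lem:sign}
Let $u:M_0\to M$ be a non-zero 1-morphism between indecomposable objects. Suppose that $\End(M)$ is integral and acts on $F(M)$ by dimensions. If $g\in\End(M_0)$ is invertible and $g_*$ preserves $\Ker u_*\subseteq F(M_0)$, then $u_*g_*=u_*$.
\end{lemma}
\begin{proof}
The objects $u\bar u$ and $ug\bar u$ of $\End(M)$ have the same dimension $\delta>0$. For $x\in F(M_0)$, the element $\delta x-\bar u_*u_*x$ lies in $\Ker u_*$. Applying $u_*g_*$ gives $\delta u_*g_*x=(ug\bar u)_*u_*x=\delta u_*x$. Finally, $F(M)$ is torsion-free.
\end{proof}

\begin{proposition}\label{prop:main}
Let $P$ be a finite $p$-group and let $M=Q(H,\psi)$ be a Q-system in $\Hilb(P,\omega)$. Consider an action of $\Hilb(P,\omega)$ for which $M$ is even and $\End(M)$ acts on $F(M)$ by dimensions. Then the action is $p$-representable.
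\end{proposition}
\begin{proof}
We induct on $|H|$, for all $P$, $\omega$ and all actions simultaneously.

\emph{Step 1: the restriction to $\Hilb(H,\omega)$ is $p$-representable.} The hypotheses pass to this restriction, so in this step we may assume $P=H$. If $H=1$, there is nothing to prove. Otherwise, choose a central subgroup $Z\le H$ of order $p$ and move the base point to the pointed object $Q(Z,\psi)$. By Section \ref{sec:Q}, $M$ becomes the group algebra of a subgroup isomorphic to $H/Z$, in a pointed category of dimension $|H|$. The inductive hypothesis now applies.

\emph{Step 2: the whole action is $p$-representable.} Let $X=F(1)$, and let $u:1\to M$ be the canonical 1-morphism, so $uh\cong u$ for $h\in H$. By Step 1, the object $1$ is even and, after restriction to $\Hilb(H,\omega)$, we have $F=\bigoplus_NR_N\otimes V_N$. In particular $X$ is a permutation lattice over $H$. In the restricted category, each $R_N(1)$ is transitive over $H$, so its coinvariants have rank one. The map $u_*$ is non-zero on $R_N(1)$, and hence injective on these coinvariants. Therefore $\Ker u_*=I_HX$.

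Choose a subnormal series $H=P_0\trianglelefteq P_1\trianglelefteq\dots\trianglelefteq P_l=P$. Suppose that $X$ is a permutation lattice over $P_k$ and that $\Ker u_*=I_{P_k}X$. Every $g\in P_{k+1}$ preserves $I_{P_k}X$, so $u_*g_*=u_*$ by Lemma \ref{lem:sign}. Thus $P_{k+1}$ acts trivially on $X_{P_k}$, and $\Ker u_*=I_{P_{k+1}}X$. By Proposition \ref{prop:extend}, $X$ is a permutation lattice over $P_{k+1}$. After $l$ steps, $X$ is a permutation lattice over $P$, and Theorem \ref{thm:perm} applies.
\end{proof}

We can now extract the fibre functors.

\begin{theorem}\label{thm:main}
Let $\cC$ be an integral unitary fusion category of dimension $p^n$. Suppose that $\cC$ acts on a $p$-even C$^*$-algebra $A$, and acts on $\hat K(A)$ by dimensions. Then all objects of $\cQ(\cC)$ are even, and
\[
F\cong\bigoplus_NR_N\otimes V_N,
\]
where every $N$ that occurs is a fibre functor. In particular, if $\hat K(A)\ne0$, then $\cC$ has a fibre functor. If $\hat K(A)\cong\Zp$, then $F\cong R_N$ for a fibre functor $N$ which is unique up to equivalence.
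\end{theorem}
\begin{proof}
By Theorem \ref{thm:DGNO}, we can move the base point so that Proposition \ref{prop:main} applies. Hence the action is $p$-representable.

Suppose $V_N\ne0$. Then $\cC$ acts by dimensions on $R_N(1)$. So $Xs$ is a multiple of $s$ for all $X\in\cC$ and all simple $s\in\cQ(N,1)$. Any other simple object $s'$ is a summand of $(s'\bar s)s$, so $s'\cong s$. Thus $N$ is a fibre functor, and $\hat K(A)=F(1)\cong\bigoplus_NV_N$.

It remains to prove uniqueness. An isomorphism $R_N\cong R_{N'}$ gives a relation $1=\sum_ja_j[v_ju_j]$ in $K_0(\End(N))\otimes\Zp$, with $u_j:N\to N'$ and $v_j:N'\to N$ simple. Taking dimensions, some integer $d(v_j)d(u_j)$ is prime to $p$. By (Q2), both $d(u_j)^2$ and $d(v_j)^2$ are powers of $p$. So $d(u_j)=1$, and $u_j$ is an equivalence.
\end{proof}

\section{\texorpdfstring{$\rm C^*$}{C*}-Existence}\label{sec:exist}

We now combine Theorem \ref{thm:main} with two known constructions.

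Firstly, a fibre functor $\Phi$ gives an action $X\mapsto\Phi(X)\otimes A$ on any unital C$^*$-algebra $A$. This action is by dimensions on $K_0(A)$.

Secondly, every integral $\cC$ of dimension $p^n>1$ acts on $\M_{p^\infty}$ (see \cite{CHJ24} and \cite[Theorem B]{EJ25}). To recall why, let $\rho=\bigoplus_Xd(X)X$ be the regular object, so that $X\otimes\rho\cong d(X)\rho$. The regular module category and its endofunctor $-\otimes\rho$ define an action on the AF algebra $\varinjlim\End(\rho^{\otimes k})$. The ordered $K_0$-group of this algebra is $\z[1/p]$, with the unit at $1$. So the algebra is $\M_{p^\infty}$, and the action is by dimensions.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The algebra $A$ is $p$-even. By \eqref{eq:completion}, $\hat K(A)\ne0$ unless $K_0(A)$ is $p$-divisible. So the first assertion follows from Theorem \ref{thm:main}.

For the converse, we may assume that $\cC$ has no fibre functor and that $K_0(A)$ is $p$-divisible. Then $A\to A\otimes\M_{p^\infty}$ induces an isomorphism on $K$-theory and traces. By the classification theorem (see \cite{CGSTW} and the references there), $A\cong A\otimes\M_{p^\infty}$. Let $\cC$ act on the second factor.
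\end{proof}

In the cases of most interest, the hypothesis on the action on $K_0$ is automatic.

\begin{lemma}\label{lem:auto}
Let a unitary fusion category $\cC$ act on $A$. In each of the following cases, $\cC$ is integral and acts on $K_0(A)$ by dimensions:
\begin{enumerate}[(i)]
\item $A$ is $\Z$ or a UHF algebra;
\item $K_0(A)\cong\z$ and $\dim\cC$ is a power of an odd prime $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $K_0(A)\subseteq\mathbb Q$, so the action on it is given by a ring homomorphism $\phi:K_0(\cC)\to\mathbb Q$.

In case (i), $\phi$ is positive on non-zero objects. So $\phi=d$ by the Frobenius--Perron theorem. Dimensions are algebraic integers, so $\cC$ is integral.

In case (ii), $\cC$ is integral by \cite[Corollary 3.11]{GN08}. If $\dim\cC>1$, then $\cC$ is faithfully graded by a group of order $p$, by \cite[Theorem 8.28]{ENO05}. By induction, $\phi=d$ on the trivial component $\cC_e$. Let $\rho_g$ be the degree $g$ part of $\rho$. Then $X\rho_h=d(X)\rho_{gh}$ for $X\in\cC_g$. It follows that $g\mapsto\phi(\rho_g)/\dim\cC_e$ is a homomorphism to $\mathbb Q^\times$. This homomorphism is trivial as $p$ is odd. Applying $\phi$ to $X\rho_e=d(X)\rho_g$ now gives $\phi(X)=d(X)$.
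\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $K_0(\Z)=\z$ and $K_1(\Z)=0$. So (i) implies (iii), by Lemma \ref{lem:auto} and Theorem \ref{thm:B}. If (iii) holds, then $\cC$ is the representation category of a finite quantum group, and (ii) is \cite[Theorem 1.1]{Ki26}. Clearly (ii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For necessity, restrict to each $\cC_p$ and apply Lemma \ref{lem:auto} and Theorem \ref{thm:B}. Note that $K_0(\M_\n)$ is $p$-divisible exactly when $p^\infty\mid\n$, and that a product of fibre functors is a fibre functor.

For sufficiency in (ii) and (iii), use the first construction above. In (i), let $\cC_p$ act on $\mathbb C$ if it has a fibre functor and on $\M_{p^\infty}$ otherwise. Then take the tensor product of these actions with $\M_\n$.
\end{proof}

\begin{example}\label{ex:TY}
There are four Tambara--Yamagami categories over $\z/2\times\z/2$ (\cite{TY98}). Each has four invertible objects and one simple object $m$ of dimension $2$. Three of them are the representation categories of $D_8$, of $Q_8$ and of the Kac--Paljutkin algebra $H_8$. The fourth, $\cC$, has no fibre functor. By Corollary \ref{cor:C}, $\cC$ does not act on $\Z$, and it acts on $\M_\n$ exactly when $2^\infty\mid\n$.

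The results of \cite{EG23} give no information here, since the invertible objects of $\cC$ have trivial 3-cocycle. Nor does it help to take determinants of all the associators. The category $\cC$ is obtained from $\operatorname{Rep}(H_8)$ by changing the sign of the associator on $m\otimes m\otimes m$. This object has dimension $8$, so no determinant changes.
\end{example}

\section{Extensions of pointed categories}\label{sec:ext}

In this section, we prove Theorem \ref{thm:D}. A fibre functor gives an action, so suppose that $\cC$ acts on $A=\Z$. By Lemma \ref{lem:auto}, $\cC$ is integral and acts by dimensions. We may assume that the grading is faithful. We now use all primes, and write $F_p$ for the functor $F$ at $p$. For a finite abelian group $T$, we write $T=T_p\times T_{p'}$, with $T_p$ the Sylow $p$-subgroup.

Apply Theorem \ref{thm:main} to $\Hilb(T_p,\omega_0)$. It gives a trivialisation $\psi_p$ of $\omega_0|_{T_p}$ such that $F_p$ restricts to $R_{Q(T_p,\psi_p)}$. We have $H^k(T,\T)=\prod_pH^k(T_p,\T)$ for $k\ge1$. So we can identify the trivial component of $\cC$ with $\Hilb(T)$ in such a way that every $\psi_p$ is trivial.

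Let $Q=Q(T,1)$ and $\Delta=\hat T$, and let $u:Q\to1$ be the canonical 1-morphism. The category $\cD=\End(Q)$ inherits the grading of $\cC$, and its trivial component is $\Hilb(\Delta)$. Set
\[
X_p=F_p(Q)^{\Delta_{p'}}=e_pF_p(Q),\qquad\text{where}\quad e_p=|\Delta_{p'}|^{-1}\sum_{\chi\in\Delta_{p'}}\chi .
\]

\begin{lemma}\label{lem:Xp}
There is an isomorphism $X_p\cong\Zp[\Delta_p]$ of $\Delta_p$-lattices under which $u_*$ is the augmentation. Moreover, $\check K_1(A_Q)^{\Delta_{p'}}=0$ and $\check K_0(A_Q)^{\Delta_{p'}}$ is divisible.
\end{lemma}
\begin{proof}
Let $Q_p=Q(T_p,1)$. Then $Q_p$ is even, $F_p(Q_p)=\Zp[\Delta_p]$, and the map to $F_p(1)=\Zp$ is the augmentation. The group $T_{p'}$ acts on $F_p(Q_p)$ by $\Delta_p$-linear maps which preserve the augmentation. Such automorphisms form a pro-$p$ group, so this action is trivial.

We have $Q=Q_p\rtimes T_{p'}$, and $|T_{p'}|$ is prime to $p$. By \eqref{eq:ri}, $r_*$ is therefore an isomorphism from $\check K_*(A_Q)^{\Delta_{p'}}$ onto $\check K_*(A_{Q_p})^{T_{p'}}=\check K_*(A_{Q_p})$. It commutes with $\Delta_p$, and $u$ is the composite $Q\to Q_p\to1$.
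\end{proof}

\begin{lemma}\label{lem:pointed}
The category $\cD$ is pointed.
\end{lemma}
\begin{proof}
Let $w\in\cD$ be simple. The left and right actions of $\Delta$ on the simple objects of the same degree as $w$ commute, and both are transitive. A transitive abelian permutation group is its own centraliser, so the two actions have the same image. Hence $we_p=e_pw$ in $K_0(\cD)\otimes\Zp$. It follows that $w$, and likewise $\bar w$, preserves $X_p$.

Let $S$ and $S'$ be the right and left stabilisers of $w$ in $\Delta$. Let $\nu$ and $\nu'$ be the sums of their elements. Then $\bar ww=\nu$ and $w\bar w=\nu'$, so $|S'|=d(w)^2$. By Lemma \ref{lem:Xp}, $X_p^S=\nu X_p$ and $X_p^{S'}=\nu'X_p$. Therefore
\[
\nu X_p=\bar wwX_p\subseteq\bar w\nu'X_p=|S'|\,\bar wX_p\subseteq|S'|\,\nu X_p .
\]
As $\nu X_p$ is a non-zero lattice, $p$ does not divide $|S'|$. This holds for every $p$, so $d(w)=1$.
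\end{proof}

Thus $\cD=\Hilb(G,\omega)$, where $\Delta\trianglelefteq G$ and $\omega|_\Delta$ is a coboundary. With the base point at $Q$, the original object $1$ is a twisted group algebra of $\Delta$. By (Q2), it suffices to find a complement $\Sigma$ of $\Delta$ in $G$ with $[\omega|_\Sigma]=0$, for then $Q(\Sigma,\mu)$ is a fibre functor on $\cC$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We first construct the complement. By Lemma \ref{lem:Xp}, the kernel of $u_*$ on $F_p(Q)$ is $I_\Delta F_p(Q)$, which is $G$-invariant. So $u_*$ is $G$-invariant, by Lemma \ref{lem:sign}. Let $I=I_{\Delta_p}$. Then $G$ acts on the set
\[
\Omega_p=\{x\in X_p/I^2X_p:u_*x=1\}.
\]
The subgroup $\Delta_{p'}$ acts trivially. The subgroup $\Delta_p$ acts simply transitively, because $I/I^2\cong\Delta_p$. Hence $\Delta$ acts simply transitively on $\prod_p\Omega_p$. The stabiliser $\Sigma\le G$ of a point is a complement of $\Delta$.

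It remains to show that $\omega$ is trivial on a Sylow $p$-subgroup $\Sigma_p$ of $\Sigma$, for each $p$. Put $P=\Delta_p\Sigma_p$ and $\Theta=\Delta_{p'}$. We claim that $\Hilb(P,\omega)$ acts on a $p$-even C$^*$-algebra $B$ with $\hat K(B)\cong X_p$ as $P$-lattices.

Let $G_1=\Theta\rtimes P\le G$. Since $|\Theta|$ is prime to $p$ and $[\omega|_\Theta]=0$, we may assume that $\omega|_{G_1}$ is inflated from $P$. Then the cosets of $\Theta$ give a copy of $\Hilb(P,\omega)$ in $\End(Q(\Theta,1))$. Let $G_1$ act on the UHF algebra $U=\bigotimes_{k\in\mathbb N}\mathcal B(\ell^2(G_1/P))$ by the product of the permutation actions. Tensoring, we get an action of $\Hilb(G_1,\omega)$ on $A_Q\otimes U$. So $\Hilb(P,\omega)$ acts on $B=(A_Q\otimes U)\rtimes\Theta$.

The algebra $B$ is an inductive limit of matrix algebras over $A_Q\rtimes\Theta$. On $K$-theory, each connecting map is multiplication by the regular representation of $\Theta$. Hence $\hat\Theta$ acts trivially on $\check K_*(B)$. By \eqref{eq:ri}, $r_*$ gives a $P$-equivariant isomorphism
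\[
\check K_*(B)\cong\check K_*(A_Q\otimes U)^\Theta\cong\check K_*(A_Q)^\Theta ,
\]
where the last step uses that $U$ has type $|\Theta|^\infty$. The claim now follows from Lemma \ref{lem:Xp}.

The lattice $X_p$ is free of rank one over $\Delta_p$, and $P$ acts trivially on its coinvariants. By Proposition \ref{prop:extend}, it is a permutation lattice over $P$. By Theorem \ref{thm:perm} and (Q1), $X_p\cong\Zp[P/L]$ for a subgroup $L$ with $[\omega|_L]=0$. Counting ranks gives $|L|=|\Sigma_p|$. The subgroup $L$ fixes a basis vector, and $u_*$ takes this vector to a unit. So $L$ fixes a point of $\Omega_p$. Thus $L$ and $\Sigma_p$ are both point stabilisers for the transitive action of $P$ on $\Omega_p$. They are therefore conjugate, and $[\omega|_{\Sigma_p}]=0$.
\end{proof}

\end{document}
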